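\documentclass[11pt]{article}

\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rs}{\textsc{RS}}
\newcommand{\opt}{\mathrm{Opt}}

\begin{document}

\title{Spiral Search for a Ray in the Plane via Exit Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Ray-Search problem, a mobile agent must hit an unknown ray in the plane and then walk to its source. Its cost is compared with the distance from its start to that source. Eubeler et al.~\cite{eubeler} gave a logarithmic spiral of competitive ratio $22.513\ldots$ and a lower bound of $17.079\ldots$, which Langetepe's theorem on point search~\cite{langetepe} raises to $17.289\ldots$.

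We prove that every trajectory has ratio greater than $21$. The bound follows from an exact result. If the ray deviates from the outward radial direction by at most $\omega$, where $0<\omega\le\arctan(15/8)\approx 61.9^\circ$, then a logarithmic spiral is optimal among all trajectories, and the optimal ratio is the minimum of an explicit function of one variable. For unrestricted rays, we show that the spiral of~\cite{eubeler} is optimal among all convex spirals. Its optimality among all trajectories remains open.

The same method settles point search by $n$ unit-speed agents. For every $n$, the spirals of Georgiou, Jones and Madej~\cite{gjm} are optimal.

\medskip
\noindent\textit{Keywords:} Online Search, Ray, Logarithmic Spiral, Competitive Ratio
\end{abstract}

\section{Introduction}

A flashlight has been dropped, still lit, somewhere in a dusty plane. A searcher (mobile agent) notices the beam only on stepping into it, and then follows it back to the flashlight. Neither the position of the flashlight nor the direction of the beam is known. A trajectory is judged by the worst-case ratio between the distance walked and the initial distance to the flashlight.

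This is the \emph{Ray-Search problem} of Eubeler, Fleischer, Kamphans, Klein, Langetepe and Trippen~\cite{eubeler}. They showed that a logarithmic spiral has ratio $22.513\ldots$, and that no trajectory does better than $2\pi e=17.079\ldots$. Hitting a ray that points straight away from the start is the point search problem, whose value Langetepe~\cite{langetepe} proved to be $17.289\ldots$. To our knowledge, no stronger lower bound for Ray-Search has been published. Radial rays, however, are far from the worst case. The expensive rays are slanted, so that the agent crosses them late and has a long way back.

We obtain a lower bound from slanted rays. Two rays with a common source, slanted symmetrically, bound a wedge. An agent that hits both must enter the wedge and also \emph{leave} it, whichever way it turns. The rate at which wedges are left is an explicit function of the agent's position and velocity, and we bound it with a potential that depends on one real variable. For slants of up to $61.9^\circ$ the resulting bound is attained by a spiral, so the problem is solved exactly in that range. For the unrestricted problem, it follows that the optimal ratio exceeds $21$, so the known spiral is within $7.3\%$ of optimal. We close the remaining gap for convex spirals, but not for arbitrary trajectories. Finally, the potential argument determines the optimal ratio of point search for any number of unit-speed agents.

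\subsection{Related Work}

Searching for a point on a line has optimal ratio $9$~\cite{beck}. Gal and Chazan~\cite{galchazan} established the optimality of exponential strategies for a class of minimax problems; see also~\cite{gal}. In planar \emph{point search}, a target is found when it lies on the segment between the agent and the origin. Gal~\cite{gal} proved that a logarithmic spiral is best among monotone periodic trajectories, and Langetepe~\cite{langetepe} removed this restriction. Georgiou, Jones and Madej~\cite{gjm} gave upper bounds for several agents, and proved them optimal within a family of offset spirals. They also showed that this family is not optimal when some agents are slow. We are not aware of a matching lower bound for $n\ge2$ agents of equal speed.

When the target is a full line at known distance, the optimal trajectory is due to Isbell~\cite{isbell}. For unknown distance, Baeza-Yates, Culberson and Rawlins~\cite{bcr} conjectured that a spiral of ratio $13.81\ldots$ is optimal, and a recent preprint of Temerev~\cite{temerev} gives a computer-assisted proof. That proof averages the covered directions over logarithmic time, and bounds the average with a storage function of three variables. We use the same averaging and the same type of dissipation inequality, but we count a different event, for which one variable suffices. Bounding a length by counting targets with multiplicity is classical in integral geometry, and was used for sphere inspection by Ghomi and Wenk~\cite{ghomiwenk}.

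For rays, Eubeler et al.~\cite{eubeler} solved the \emph{window shopper problem}, in which the target is perpendicular to a known ray. Langetepe and Gans~\cite{langetepegans} studied rays in a half-plane, without the walk to the source, in connection with searching over terrains~\cite{deberg}.

\section{Search Problems and New Contributions}

\subsection{Problem Definition and the Main Result}

A \emph{trajectory} is a $1$-Lipschitz map $\gamma:[0,\infty)\to\reals^2$ with $\gamma(0)=O$. No smoothness or monotonicity is assumed. The \emph{deviation} of a ray with source $s\ne O$ is the angle in $[0,\pi]$ between its direction and the vector $s$. The \emph{cost} of a ray $R$ with source $s$ is
\[
\operatorname{cost}(R)=\inf\{t+\norm{\gamma(t)-s}:\gamma(t)\in R\}.
\]
By the triangle inequality,
\begin{equation}\label{eq:mono}
t\longmapsto t+\norm{\gamma(t)-s}\quad\text{is nondecreasing},
\end{equation}
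so a finite cost is attained at the first hit.

\begin{problem}[Ray-Search -- $\omega$-\rs]
Given $\omega\in(0,\pi]$, find a trajectory that minimizes the \emph{ratio} $\sup_R\operatorname{cost}(R)/\norm{s}$, taken over rays with $\norm{s}\ge1$ and deviation at most $\omega$.
\end{problem}

Let $\opt(\omega)$ be the infimum of the ratio over all trajectories. It is nondecreasing in $\omega$, and $\pi$-\rs\ is the problem of~\cite{eubeler}.

\begin{theorem}\label{thm:main}
$\opt(\pi)>21$.
\end{theorem}

All our lower bounds use only targets beyond an arbitrary distance $d_0$. They therefore remain valid if an additive constant is allowed in the cost.

\subsection{New Technical Contributions}

Theorem~\ref{thm:main} follows from the exact solution of $\omega$-\rs\ for
\[
0<\omega\le\omega_0:=\arctan(15/8).
\]
For $\omega<\pi/2$ and $0\le\alpha<\omega$, set
\[
\ell(\alpha)=\log\frac{\sin\omega}{\sin(\omega-\alpha)},\qquad
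L(\alpha)=\frac{\sin\alpha}{\sin(\omega-\alpha)}.
\]
Both functions are increasing. They describe a ray of deviation $\omega$ with source $s$: by the Sine Law, its point $z$ with $\angle sOz=\alpha$ satisfies $\norm z=e^{\ell(\alpha)}\norm s$ and $\norm{z-s}=L(\alpha)\norm s$. Define
\begin{equation}\label{eq:Phi}
\Phi(w)=e^{\ell(w)}\sqrt{1+\Big(\frac{2\pi+w}{\ell(w)}\Big)^2}+L(w),
\qquad
C_\omega=\min_{0<w<\omega}\Phi(w).
\end{equation}
The minimum exists because $\Phi$ tends to infinity at both ends of the interval. For $b>0$, let $S_b$ be the spiral $r=e^{b\varphi}$, $\varphi\in\reals$, traversed at unit speed. It reaches radius $r$ at time $r\sqrt{1+b^{-2}}$.

\begin{theorem}\label{thm:exact}
For $0<\omega\le\omega_0$ we have $\opt(\omega)=C_\omega$. The optimum is attained by $S_b$ with $b=\ell(w)/(2\pi+w)$, where $w$ minimizes $\Phi$.
\end{theorem}

For unrestricted rays we determine the optimum among \emph{convex spirals}. These are the trajectories that eventually turn in one direction around the origin, each turn enclosing the previous one (Definition~\ref{def:convex}). They may have corners and straight pieces, and need not be self-similar. For $b>0$ and $0<x<\pi$, let
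\begin{equation}\label{eq:F}
F(b,x)=\frac{e^{b(2\pi+x)}}{b}+\big(e^{b(2\pi+x)}-1\big)\cot\frac x2,
\qquad K=\inf F,\qquad C_*=\sqrt{1+K^2}.
\end{equation}

\begin{theorem}\label{thm:convex}
Every convex spiral has ratio at least $C_*$ for $\pi$-\rs, and a logarithmic spiral attains $C_*$.
\end{theorem}

In particular, $C_*$ is the ratio of the best logarithmic spiral, computed in~\cite{eubeler} to be $22.513\ldots$.

Our last result concerns point search by $n$ agents with trajectories $\gamma_1,\ldots,\gamma_n$. A point $p\neq O$ is \emph{exposed} at time $t$ if it lies on a segment $O\gamma_i(t)$. The ratio is the supremum over $p$ of the first exposure time divided by $\norm p$. By~\cite{gjm}, $n$ equally rotated logarithmic spirals achieve the ratio
\[
\mathcal U_n=\min_{b>0}\ e^{2\pi b/n}\sqrt{1+b^{-2}}.
\]

\begin{theorem}\label{thm:agents}
For every $n\ge1$, the optimal ratio of point search by $n$ unit-speed agents is $\mathcal U_n$.
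\end{theorem}

The case $n=1$ is Langetepe's theorem~\cite{langetepe}.

\section{Background Machinery}

We write $u_\theta=(\cos\theta,\sin\theta)$, $u_\theta^\perp=(-\sin\theta,\cos\theta)$ and $x_+=\max\{x,0\}$.

\subsection{Level Crossings and the Normalized Radius}

We need two standard facts about a Lipschitz function $f$ on an interval; see~\cite{evans}. For almost every $d$, the derivative $f'$ exists and is nonzero at every solution of $f(t)=d$. Moreover, every Borel function $\psi\ge0$ satisfies the area formula
\begin{equation}\label{eq:area}
\int\psi(t)\,|f'(t)|\dd t=\int_{\reals}\ \sum_{t:\,f(t)=y}\psi(t)\dd y .
\end{equation}

Let $(r,\varphi)$ be polar coordinates of a trajectory. Its radial and tangential velocities $a=r'$ and $v=r\varphi'$ exist for almost every $t$ with $r(t)>0$, and satisfy $a^2+v^2\le1$. The \emph{normalized radius} $\rho=r/t$ lies in $[0,1]$ and satisfies $\rho'=(a-\rho)/t$. Hence, for a bounded Borel function $g$ on $[0,1]$ and $0<t_1<t_2$, a change of variables gives
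\begin{equation}\label{eq:potential}
\left|\int_{t_1}^{t_2}g(\rho)\,\frac{a-\rho}{t}\dd t\right|
=\left|\int_{\rho(t_1)}^{\rho(t_2)}g(y)\dd y\right|\le\sup|g| .
\end{equation}
The primitive of $g$ will serve as our potential.

\subsection{Convex Spirals and Their Arc Length}

\begin{definition}[Convex Spiral]\label{def:convex}
Suppose that, possibly after a reflection, $\gamma'(t)=u^\perp_{\vartheta(t)}$ for almost every $t\ge t_0$, where $\vartheta$ is nondecreasing and unbounded. Call $c$ a \emph{normal angle} at time $t$ if $\vartheta(t-)\le c\le\vartheta(t+)$, and put $h(c)=\ip{\gamma(t)}{u_c}$, which does not depend on the choice of such a $t$. The trajectory is a \emph{convex spiral} if there is $c_0$ with $0<h(c)<h(c+2\pi)$ for all $c\ge c_0$.
\end{definition}

The pairs $(t,c)$ in which $c$ is a normal angle at time $t$ form a monotone curve. Along this curve, for fixed $\theta$,
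\begin{equation}\label{eq:diff}
\mathrm d\ip{\gamma}{u_\theta}=-\sin(c-\theta)\dd t,\qquad
\mathrm dh=\ip{\gamma}{u_c^\perp}\dd c,\qquad
\mathrm d\ip{\gamma}{u_c^\perp}=\mathrm dt-h\dd c .
\end{equation}
So $h$ is continuous, and the last identity integrates to Cauchy's formula
\begin{equation}\label{eq:cauchy}
t=A+\int_{c_0}^c h+\ip{\gamma(t)}{u_c^\perp},
\end{equation}
where $A$ is a constant. If $c=\theta+2\pi+x$ with $0<x<\pi$, then $u_c^\perp+u_\theta^\perp=(u_c-u_\theta)\cot(x/2)$. Therefore, if also $\ip{\gamma(t)}{u_\theta}=d$, then
\begin{equation}\label{eq:return}
t+\ip{\gamma(t)}{u_\theta^\perp}=A+\int_{c_0}^c h+\big(h(c)-d\big)\cot\frac x2 .
\end{equation}

\section{Counting Exits from Wedges}\label{sec:exits}

In this section we fix $\omega\in(0,\pi/2)$, $C>1$ and $d_0\ge1$. We consider a trajectory for which $\operatorname{cost}(R)\le C\norm s$ whenever $R$ has deviation exactly $\omega$ and $\norm s\ge d_0$.

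\subsection{Almost Every Wedge Is Left in Time}

For a direction $\theta$, let
\[
y_\theta(t)=\ip{\gamma(t)}{u_\theta^\perp},\qquad
f_\theta(t)=\ip{\gamma(t)}{u_\theta}-|y_\theta(t)|\cot\omega .
\]
Then $f_\theta(t)=d$ holds exactly when $\gamma(t)$ lies on one of the two rays of deviation $\omega$ with source $du_\theta$. In that case its distance to the source is $|y_\theta(t)|/\sin\omega$. Call the pair $(\theta,t)$ \emph{timely} if
\[
t+\frac{|y_\theta(t)|}{\sin\omega}\le Cf_\theta(t).
\]
For $t>0$, define the \emph{exit rate}
\[
E(t)=\int_{\{\theta\in[0,2\pi):\ (\theta,t)\text{ timely}\}}\Big(-\frac{f_\theta'(t)}{f_\theta(t)}\Big)_+\dd\theta .
\]

\begin{lemma}\label{lem:exits}
For every $D>d_0$ we have $\int_{d_0}^{CD}E(t)\dd t\ge2\pi\log(D/d_0)$.
\end{lemma}

\begin{proof}
The image of $\gamma$ has zero area. So, for almost every $(\theta,d)\in[0,2\pi)\times[d_0,D]$, the trajectory avoids $du_\theta$, and $f_\theta'$ exists and is nonzero at every solution of $f_\theta=d$. Fix such a pair. The solutions then form a closed discrete set.

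The two rays with source $du_\theta$ have no other common point, so they are first hit at two different times. Both have cost at most $Cd$. Hence $f_\theta=d$ has a second smallest solution $t$, and $(\theta,t)$ is timely by~\eqref{eq:mono}. Since $f_\theta(0)=0$, the derivative is positive at the first solution, and consequently negative at the second. Also $d\le\norm{\gamma(t)}\le t\le Cd$, so $t\in[d_0,CD]$.

Apply~\eqref{eq:area} to $f_\theta$ on $[d_0,CD]$, with $\psi=1/f_\theta$ at timely times where $f_\theta'<0$, and $\psi=0$ elsewhere. For almost every $\theta$, the right-hand side is at least $\int_{d_0}^D\mathrm dy/y$. Integrating over $\theta$ proves the claim.
\end{proof}

\subsection{The Exit Rate and Its Two Extremal Headings}

The function
\[
q(\alpha)=e^{-\ell(\alpha)}\big(C-L(\alpha)\big)=\frac{C\sin(\omega-\alpha)-\sin\alpha}{\sin\omega}
\]
decreases strictly from $C$ to $-1$ as $\alpha$ runs from $0$ to $\omega$. For $\rho>1/C$, we may therefore define $w=w(\rho)\in(0,\omega)$ by
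\begin{equation}\label{eq:w}
q(w)=1/\rho .
\end{equation}

\begin{lemma}\label{lem:rate}
For almost every $t>0$, we have $E(t)=0$ if $\rho\le1/C$, and otherwise
\[
E(t)=\frac{M-aw}{r},\qquad\text{where}\quad
M=\int_0^w\max\{|a|,\,|v|\ell'(\alpha)\}\dd\alpha .
\]
\end{lemma}

\begin{proof}
If $r=0$, no direction is timely. Otherwise write $\theta=\varphi-\alpha$ with $\alpha\in(-\pi,\pi]$. A timely pair has $f_\theta>0$, which means that $|\alpha|<\omega$, and then $f_\theta=re^{-\ell(|\alpha|)}$. Timeliness becomes $1/\rho\le q(|\alpha|)$. This holds on a null set if $\rho\le1/C$, and exactly for $|\alpha|\le w$ otherwise.

For $\alpha\ne0$ we have $-f_\theta'/f_\theta=\big(\operatorname{sgn}(\alpha)\,v\,\ell'(|\alpha|)-a\big)/r$. The formula follows by adding the contributions of $\alpha$ and $-\alpha$, using
\[
(p-a)_++(-p-a)_+=\max\{|a|,|p|\}-a. \qedhere
\]
\end{proof}

The potential will add a term $\mu a$ to $M$. The next lemma shows that only two headings then need to be considered: the one with $(a,|v|)$ proportional to $(\mu,\ell(w))$, and the radial one.

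\begin{lemma}\label{lem:headings}
If $0\le\mu\le\cot\omega$ and $a^2+v^2\le1$, then
\[
M+\mu a\le B(w,\mu):=\max\Big\{\sqrt{\ell(w)^2+\mu^2},\ w+\mu\Big\}.
\]
\end{lemma}

\begin{proof}
The derivative $\ell'(\alpha)=\cot(\omega-\alpha)$ is increasing. So $M=|a|\alpha+|v|(\ell(w)-\ell(\alpha))$ for some $\alpha\in[0,w]$. By the Cauchy--Schwarz inequality, $M+\mu a\le\sqrt{Q(\alpha)}$, where
\[
Q(\alpha)=(\alpha+\mu)^2+\big(\ell(w)-\ell(\alpha)\big)^2 .
\]
The derivative $Q'(\alpha)$ has the sign of
\[
\frac{Q'(\alpha)}{2\ell'(\alpha)}=(\alpha+\mu)\tan(\omega-\alpha)-\ell(w)+\ell(\alpha).
\]
The derivative of this expression is $\sec^2(\omega-\alpha)\big(\cot(\omega-\alpha)-\alpha-\mu\big)$. It is nonnegative, because $\ell''\ge1$ gives $\cot(\omega-\alpha)\ge\cot\omega+\alpha$. Thus $Q'$ can change sign only from negative to positive, and $Q(\alpha)\le\max\{Q(0),Q(w)\}=B(w,\mu)^2$.
\end{proof}

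\section{Optimality of Spirals}\label{sec:optimal}

Section~\ref{sec:exact} solves $\omega$-\rs\ for $\omega\le\omega_0$, and Section~\ref{sec:number} evaluates the answer at $\omega_0$. Sections~\ref{sec:convex} and~\ref{sec:agents} treat convex spirals and several agents.

\subsection{The Optimal Solution to $\omega$-\rs\ -- Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

We start with the performance of the spiral.

\begin{lemma}\label{lem:upper}
Let $0<w<\omega<\pi/2$ and $b=\ell(w)/(2\pi+w)$. Then $S_b$ has ratio at most $\Phi(w)$ for $\omega$-\rs.
\end{lemma}

\begin{proof}
Let $s$ be a source and $d=\norm s$. Choose its polar angle $\varphi_0\in\reals$ so that $\lambda:=b\varphi_0-\log d$ lies in $(0,2\pi b]$. The function $\ell(\alpha)-b\alpha$ equals $0$ at $\alpha=0$ and $2\pi b$ at $\alpha=w$, so it equals $\lambda$ at some $\alpha\in(0,w]$. The point of $S_b$ with polar angle $\varphi_0+\alpha$ has radius $de^{\ell(\alpha)}$. It therefore lies on a ray of deviation $\omega$ from $s$.

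The arc $\varphi_0-\omega\le\varphi\le\varphi_0+\alpha$ meets the line $Os$ only at a point beyond $s$. So the signed angle from the vector $s$ to the vector $\gamma-s$ varies continuously in $(-\pi,\pi)$ along the arc. It starts below $-\omega$ and ends at $\omega$. Hence the arc hits every ray from $s$ of deviation at most $\omega$. By~\eqref{eq:mono}, each of these rays costs at most
\[
d\,e^{\ell(\alpha)}\sqrt{1+b^{-2}}+d\,L(\alpha)\le d\,\Phi(w). \qedhere
\]
\end{proof}

For the lower bound we must choose $\mu$ in Lemma~\ref{lem:headings}. The natural choice comes from the identity
\begin{equation}\label{eq:tangent}
\frac{N+\mu}{\sqrt{\ell^2+\mu^2}}=\sqrt{1+\frac{N^2}{\ell^2}}
\qquad\text{for }N,\ell>0\text{ and }\mu=\frac{\ell^2}{N}.
\end{equation}
With $N=2\pi+w$, this choice reproduces $\Phi(w)$ as long as the radial heading does not dominate. The next lemma says that $\mu=0$ covers all other cases. It is the only step that needs $\omega\le\omega_0$, and we prove it in Appendix~\ref{app}.

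\begin{lemma}\label{lem:multiplier}
Let $0<w<\omega\le\omega_0$. At least one of the values $\mu=0$ and $\mu=\ell(w)^2/(2\pi+w)$ satisfies both $\mu\le\cot\omega$ and
\begin{equation}\label{eq:multiplier}
e^{\ell(w)}\,\frac{2\pi+w+\mu}{B(w,\mu)}+L(w)\ge C_\omega .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Lemma~\ref{lem:upper} gives $\opt(\omega)\le C_\omega$. Suppose that some trajectory satisfies the hypothesis of Section~\ref{sec:exits} with $1<C<C_\omega$, and put $\kappa=C/C_\omega<1$.

For $\rho>1/C$, take $w=w(\rho)$ and choose $\mu=\mu(\rho)$ by Lemma~\ref{lem:multiplier}, preferring $0$ when both values work. Set $g(\rho)=(w+\mu)/\rho$ for such $\rho$, and $g(\rho)=0$ for $\rho\le1/C$. This is a bounded Borel function.

Let $\rho>1/C$. Since $C-L(w)\le\kappa(C_\omega-L(w))$, equations~\eqref{eq:w} and~\eqref{eq:multiplier} give
\[
\frac{B(w,\mu)}{\rho}\le\kappa\,(2\pi+w+\mu)\le2\pi\kappa+w+\mu .
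\]
By Lemmata~\ref{lem:rate} and~\ref{lem:headings},
\[
tE(t)=\frac{M+\mu a}{\rho}-\frac{(w+\mu)a}{\rho}\le2\pi\kappa-g(\rho)(a-\rho).
\]
The same bound on $tE(t)$ holds trivially when $\rho\le1/C$. We divide by $t$ and integrate. Lemma~\ref{lem:exits} and~\eqref{eq:potential} yield
\[
2\pi\log\frac{D}{d_0}\le2\pi\kappa\log\frac{CD}{d_0}+\sup g ,
\]
which fails for large $D$.
\end{proof}

\subsection{Evaluation at $\omega_0$ -- Proof of Theorem~\ref{thm:main}}\label{sec:number}

Here and in Appendix~\ref{app}, we use $\ell\in(0,\infty)$ as the independent variable and write $N=2\pi+w$. Then
\[
w=\omega-\arcsin(e^{-\ell}\sin\omega),\qquad
L=\sqrt{e^{2\ell}-\sin^2\omega}-\cos\omega=\frac{e^\ell\sin w}{\sin\omega},\qquad
\Phi=\frac{e^\ell}{\ell}\sqrt{N^2+\ell^2}+L .
\]
Differentiation gives the following properties.
\begin{itemize}
\item[(P1)] For fixed $\ell$, both $w$ and $L$ increase with $\omega$. Hence $C_\omega$ is nondecreasing in $\omega$.
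\item[(P2)] For fixed $\omega$, we have $\mathrm dw/\mathrm d\ell=\tan(\omega-w)$, so $w$ is increasing and concave in $\ell$, and vanishes at $\ell=0$. Also, $L$ is an increasing concave function of $e^\ell$, and $L\ge e^\ell-1$.
\end{itemize}
For $\omega=\omega_0$ we have $\sin\omega=15/17$ and $\cos\omega=8/17$. The formulas give the following values, each with error below $10^{-5}$.
\[
\begin{array}{c|cccc}
\ell & e^\ell & w & \mathrm dw/\mathrm d\ell & L\\ \hline
0.5 & 1.64872 & 0.51612 & 0.63354 & 0.92216\\
0.7 & 2.01375 & 0.62728 & 0.48745 & 1.33956\\
0.83 & 2.29332 & 0.68590 & 0.41684 & 1.64619\\
1 & 2.71828 & 0.75025 & 0.34318 & 2.10050
\end{array}
\]
The third row gives $\Phi=21.038\ldots$. By (P1),
\begin{equation}\label{eq:upperC}
C_\omega<21.04\qquad\text{for all }\omega\le\omega_0 .
\end{equation}

\begin{lemma}\label{lem:small}
If $\omega\le\omega_0$, $\ell\le0.7$ and $w\ge0.89\,\ell$, then $e^\ell N/\ell+L>21.1$.
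\end{lemma}

\begin{proof}
By concavity of the sine,
\[
L\ge\tfrac{17}{15}\,e^\ell\sin(0.89\,\ell)\ge\tfrac{17}{15}\cdot\tfrac{\sin0.623}{0.7}\,\ell e^\ell\ge0.94\,\ell e^\ell .
\]
So the expression is at least $G(\ell)=e^\ell(2\pi/\ell+0.89+0.94\,\ell)$. On $(0,0.7]$ we have
\[
e^{-\ell}G'(\ell)=-2\pi(1-\ell)/\ell^2+1.83+0.94\,\ell\le-3.8+2.5<0 .
\]
Hence $G(\ell)\ge G(0.7)=21.19\ldots$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:exact}, $\opt(\pi)\ge\opt(\omega_0)=C_{\omega_0}$. It suffices to show that $\Phi>21.01$ when $\omega=\omega_0$.

If $\ell\le0.7$, concavity and the table give $w\ge0.89\,\ell$, and Lemma~\ref{lem:small} applies. For $\ell\ge1$, the function $\Phi$ is increasing. This leaves $\ell\in[0.7,1]$, where
\[
w\ge0.34+0.41\,\ell,\qquad L\ge1.08\,e^\ell-0.836 .
\]
Indeed, both inequalities hold at the endpoints by the table, and in between by (P2). Since $0.993^2+0.118^2<1$,
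\[
\sqrt{N^2+\ell^2}\ge0.993\,N+0.118\,\ell\ge6.576+0.525\,\ell .
\]
We use the tangent bound $e^\ell\ge e^{0.83}(\ell+0.17)$, and then the Cauchy--Schwarz inequality, to obtain
\begin{align*}
\Phi&\ge e^{0.83}(\ell+0.17)\Big(\frac{6.576}{\ell}+1.605\Big)-0.836\\
&\ge e^{0.83}\big(\sqrt{6.576}+\sqrt{0.17\cdot1.605}\,\big)^2-0.836\\
&>2.2933\cdot9.5278-0.836>21.01. \qedhere
\end{align*}
\end{proof}

\subsection{Convex Spirals -- Proof of Theorem~\ref{thm:convex}}\label{sec:convex}

We have $F\ge e^{2\pi b}/b\ge2\pi e$ and $F(0.1137,1.009)<22.491$. Thus $K>17$ and $C_*<22.514$. The function $F$ tends to infinity as $b\to0$, as $b\to\infty$, and as $x\to0$. Moreover,
\[
(1-\cos x)\,\frac{\partial F}{\partial x}=1-e^{b(2\pi+x)}(\cos x-b\sin x),
\]
which is positive for $x\ge\pi/2$. So the infimum $K$ is attained, at a pair with
\begin{equation}\label{eq:contact}
e^{b(2\pi+x)}(\cos x-b\sin x)=1 .
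\end{equation}
The upper bound is due to~\cite{eubeler}. We rederive it to identify their constant with $C_*$.

\begin{lemma}\label{lem:spiral}
If $(b,x)$ minimizes $F$, then $S_b$ has ratio at most $C_*$ for $\pi$-\rs.
\end{lemma}

\begin{proof}
After a rotation, the point of $S_b$ with normal angle $c$ is $z_c=e^{bc}(u_c+bu_c^\perp)$. So $h(c)=e^{bc}$, and~\eqref{eq:cauchy} and~\eqref{eq:return} hold with $A=0$ and $c_0=-\infty$.

Given a source $s$, let $\theta$ be the largest $c$ with $\ip{s}{u_c}\ge e^{bc}$. Then $s=du_\theta+yu_\theta^\perp$ with $d=e^{b\theta}$ and $y\le bd$. For $c>\theta$ we have $\ip{z_c-s}{u_c}>0$. Hence $z_c-s$ has a continuous argument in $(c-\pi/2,c+\pi/2)$, which tends to $\theta+\pi/2$ as $c\downarrow\theta$. At $c=\theta+2\pi+x$, equation~\eqref{eq:contact} gives $\ip{z_c}{u_\theta}=d$, so the argument equals $\theta+5\pi/2$. By that time every ray from $s$ has been hit. By~\eqref{eq:mono} and~\eqref{eq:return}, each has cost at most
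\[
Kd-y\le\sqrt{1+K^2}\,\sqrt{d^2+y^2}=C_*\norm s. \qedhere
\]
\end{proof}

For the lower bound, we find places where $h$ is almost touched from below by an exponential. This is a form of the P\'olya peak argument; see~\cite{drasin}.

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Suppose that a convex spiral has $\operatorname{cost}(R)\le C\norm s$ for all rays with $\norm s\ge d_0$, where $C<C_*$. In view of Lemma~\ref{lem:spiral}, it suffices to derive a contradiction.

\smallskip
\emph{Crossings of a line.} By~\eqref{eq:diff}, the local maxima of $\ip{\gamma}{u_\theta}$ on the convex part are the values $h(\theta+2\pi j)$. They increase with $j$, and they are unbounded because all distant radial rays are hit. By continuity of $h$ and compactness of a period, $h(c)\to\infty$ as $c\to\infty$.

Let $\theta$ be large and $h(\theta)<d<h(\theta+2\pi)$. Again by~\eqref{eq:diff}, the trajectory first meets the line $\Lambda=\{z:\ip{z}{u_\theta}=d\}$ at a normal angle in $(\theta+\pi,\theta+2\pi)$. It meets $\Lambda$ for the second time at a normal angle in $(\theta+2\pi,\theta+3\pi)$.

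The line $\Lambda$ contains two disjoint rays whose sources have norm $\sqrt2\,d$. One of them is missed at the first meeting, and so costs at least $h(\theta+2\pi)$. Letting $d\downarrow h(\theta)$ gives
\begin{equation}\label{eq:growth}
h(\theta+2\pi)\le\sqrt2\,C\,h(\theta).
\end{equation}

\smallskip
\emph{Choice of directions.} The function $\log h$ is bounded below on $[c_0,\infty)$, and grows at most linearly by~\eqref{eq:growth}. Fix $\varepsilon>0$, and let $\theta$ minimize $\log h(\theta)+\varepsilon(\theta-\Theta)^2$ on this interval. Then $\theta=\Theta+O(\sqrt\Theta)$ as $\Theta\to\infty$. With $\beta=2\varepsilon(\Theta-\theta)$, minimality gives
\[
h(\theta+\xi)\ge h(\theta)\,e^{\beta\xi-\varepsilon\xi^2}\qquad(\theta+\xi\ge c_0).
\]
Taking $\xi=\pm2\pi$ shows that $-2\pi\varepsilon\le\beta\le\log(\sqrt2C)/(2\pi)+2\pi\varepsilon$. We let $\varepsilon\to0$, with $\Theta$ growing fast enough, and pass to a subsequence on which $\beta$ converges to some $b\ge0$. This yields $\theta_j\to\infty$ and $d_j\in(h(\theta_j),h(\theta_j+2\pi))$ such that
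\begin{equation}\label{eq:peak}
h(\theta_j+\xi)\ge(1-o(1))\,d_j\,e^{b\xi}\qquad\text{uniformly for bounded }\xi .
\end{equation}

\smallskip
\emph{Choice of rays.} We drop the index $j$. Let $R\subset\Lambda$ have source $s=d(u_\theta-u_\theta^\perp/K)$ and direction $u_\theta^\perp$, so that $\norm s=dC_*/K<1.002\,d$. If $R$ is first hit at time $t$, then~\eqref{eq:cauchy} gives
\[
24\,d>(C+1)\norm s\ge\operatorname{cost}(R)+\norm s\ge t+\norm{\gamma(t)}\ge A+\int_{c_0}^{\theta}h .
\]
By~\eqref{eq:peak}, this forces $\int_{-\infty}^0e^{b\xi}\dd\xi\le24$, that is, $b\ge1/24$.

Let $du_\theta+yu_\theta^\perp$ be the first meeting point with $\Lambda$, with normal angle $c\in(\theta+\pi,\theta+2\pi)$. Since $e^{\pi/24}>1.1$, for large $j$ we have
\[
d\cos(c-\theta)+y\sin(c-\theta)=h(c)>1.1\,d .
\]
The sine is negative, so $y<-0.1\,d<-d/K$. This point is therefore not on $R$.

Let $t$ now be the time of the second meeting, with normal angle $\theta+2\pi+x$. By~\eqref{eq:mono}, \eqref{eq:return} and~\eqref{eq:peak},
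\[
\operatorname{cost}(R)\ge t+\ip{\gamma(t)-s}{u_\theta^\perp}
\ge(1-o(1))\,d\,F(b,x)+\frac dK
\ge(1-o(1))\,d\Big(K+\frac1K\Big).
\]
The error is uniform in $x$, because $e^{b(2\pi+x)}-1$ is bounded away from zero. Since $d(K+1/K)=C_*\norm s$, this contradicts $C<C_*$.
\end{proof}

\subsection{Several Agents -- Proof of Theorem~\ref{thm:agents}}\label{sec:agents}

\begin{proof}[Proof of Theorem~\ref{thm:agents}]
The upper bound is from~\cite{gjm}. Suppose that every point $p$ with $\norm p\ge d_0$ is exposed by time $C\norm p$, where $1<C<\mathcal U_n$. Put $\kappa=C/\mathcal U_n$ and $N=2\pi/n$. For each agent, let $\lambda=(\log(C\rho))_+$.

An agent at polar angle $\theta$ at time $t$ exposes $du_\theta$ within its deadline exactly when $t/C\le d\le r$. This range has measure $\lambda$ in the variable $\log d$. The polar angle is locally Lipschitz where $r>0$, so almost every direction $\theta$ is visited only countably often. For such $\theta$, the ranges belonging to visits during $[d_0,CD]$ cover $[d_0,D]$, and hence their measures add up to at least $\log(D/d_0)$. We integrate over $\theta$ and apply~\eqref{eq:area} to the polar angles, which gives
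\begin{equation}\label{eq:points}
2\pi\log\frac D{d_0}\le\sum_{i=1}^n\int_{d_0}^{CD}\frac{\lambda_i|v_i|}{r_i}\dd t .
\end{equation}
Here the integrand is zero when $\lambda_i=0$.

Fix an agent, and set $\mu=\lambda^2/N$ and $g(\rho)=\mu/\rho$. The function $g$ vanishes for $\rho\le1/C$ and is bounded. If $\lambda>0$, the definition of $\mathcal U_n$ with $b=\lambda/N$, together with~\eqref{eq:tangent}, gives
\[
\mathcal U_n\le C\rho\,\frac{N+\mu}{\sqrt{\lambda^2+\mu^2}} .
\]
Therefore $(\lambda|v|+\mu a)/\rho\le\sqrt{\lambda^2+\mu^2}/\rho\le\kappa N+\mu$, or equivalently
\[
\frac{\lambda|v|}{r}\le\frac{\kappa N}{t}-g(\rho)\,\frac{a-\rho}{t}.
\]
This also holds when $\lambda=0$. By~\eqref{eq:potential}, the right-hand side of~\eqref{eq:points} is at most $2\pi\kappa\log(CD/d_0)+n\sup g$. For large $D$, this is a contradiction.
\end{proof}

\section{Discussion}

Logarithmic spirals are optimal among all trajectories for rays of deviation at most $\omega\le\omega_0$, and for point search by any number of unit-speed agents. For the original problem of Eubeler et al., the bounds are now
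\[
21<\opt(\pi)\le C_*<22.514 .
\]
We expect the upper bound to be tight, but have proved this only for convex spirals.

The obstacle is visible in Lemma~\ref{lem:headings}. An agent that oscillates radially leaves the same wedges many times, and our count credits every exit. For narrow wedges this is too slow to compete with the spiral, but for wide wedges the term $w+\mu$ takes over. Extending Theorem~\ref{thm:exact} to all $\omega$ appears to require a potential that also records which wedges have already been left.

\appendix

\section{Proof Omitted from Section~\ref{sec:exact}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:multiplier}]
We use the notation and the table of Section~\ref{sec:number}. For $\mu=0$, the left-hand side of~\eqref{eq:multiplier} is
\[
\Psi=\frac{e^\ell N}{\max\{\ell,w\}}+L .
\]
By~\eqref{eq:upperC}, the value $\mu=0$ works whenever $\Psi\ge21.04$. Let
\[
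m(w)=w\sqrt{\frac{2\pi+w}{2\pi-w}} .
\]
We have $\omega_0<1.09$, and $0<m'<2$ on $[0,\omega_0]$.

\smallskip
\emph{Case 1: $\ell\ge1.5$.} Here $w<\ell$. By (P2), $\Psi\ge e^\ell(2\pi/\ell+1)-1$. This bound is increasing for $\ell\ge1$ and exceeds $22$ at $\ell=1.5$.

\smallskip
\emph{Case 2: $m(w)\le\ell<1.5$.} Take $\mu=\ell^2/N$. Then $\mu<0.36<8/15\le\cot\omega$. The inequality $m(w)\le\ell$ is equivalent to $w^2+2w\mu\le\ell^2$, so $B(w,\mu)=\sqrt{\ell^2+\mu^2}$. By~\eqref{eq:tangent}, the left-hand side of~\eqref{eq:multiplier} equals $\Phi(w)$, which is at least $C_\omega$.

\smallskip
\emph{Case 3: $\ell<m(w)$.} We first show that $\ell<0.7$. For $\omega=\omega_0$ and $\ell=0.7$, we have $m(w)\le m(0.6273)<0.694$. For $\ell\ge0.7$ we have $\mathrm dw/\mathrm d\ell<1/2$, so $\ell-m(w)$ is increasing and stays positive. By (P1), it is also positive for $\ell\ge0.7$ and all $\omega\le\omega_0$.

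Thus $\ell<0.7$ and $w<0.6273$. It follows that $\ell<m(w)<1.11\,w$, and so $w>0.89\,\ell$. If $w\le\ell$, Lemma~\ref{lem:small} gives $\Psi>21.1$.

Suppose finally that $w>\ell$. By (P1), (P2) and the first row of the table, the tangent at $\ell=0.5$ gives
\[
w\le p(\ell):=0.2+0.634\,\ell .
\]
Hence $\ell<0.55$ and $\Psi\ge e^\ell\big(2\pi/p(\ell)+1\big)$. The derivative of this bound is $e^\ell\big(1-2\pi(0.634-p)/p^2\big)$. It is negative on $[0,0.55]$, where $p\le0.5487$. Therefore
\[
\Psi\ge e^{0.55}\Big(\frac{2\pi}{0.5487}+1\Big)>21.5. \qedhere
\]
\end{proof}

\end{document}
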